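# Knotted magnetic lines from one small coil: a short proof of the Enciso–Peralta-Salas theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enciso and Peralta-Salas proved that the knot types of a closed wire and of one of its periodic magnetic lines can be prescribed independently. They also proved that every wire is $C^0$-close to one having a magnetic line of its own knot type. We give one short proof of both theorems, without singular integrals, surface currents or equidistribution. The proof gives more: coiling an arbitrarily short piece of any wire produces a hyperbolic magnetic line near any knot that has nonzero linking number with the wire.

## 1. Results

A *knot* is a smooth, embedded, oriented closed curve in $\mathbb R^3$, parametrized by $\mathbb R/\mathbb Z$. A *link* is a finite disjoint union of knots. Isotopies are smooth and ambient. A *wire* is a knot $W$ carrying a unit current. Its magnetic field is

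$$B_W(x)=\int_W\frac{dy\times(x-y)}{4\pi|x-y|^3},$$

and its *magnetic lines* are the integral curves of $B_W$.

### Known results

Ulam asked whether a knotted wire must have a knotted magnetic line [9, Problem 18]. Informal constructions of knotted magnetic lines, for instance by a knotted solenoid, appear in [6]. The best rigorous results I know are the two main theorems of Enciso and Peralta-Salas [2, Theorems 1.1 and 1.2].

**Theorem A.** *For any knots $\gamma$ and $\tilde\gamma$, there is a wire isotopic to $\gamma$ with a periodic magnetic line isotopic to $\tilde\gamma$.*

**Theorem B.** *For any knot $\gamma$ and any integer $k$, there is a wire isotopic and arbitrarily $C^0$-close to $\gamma$ with a periodic magnetic line isotopic and arbitrarily $C^k$-close to $\gamma$.*

Here "close" means that the isotopy is close to the identity in the stated norm. The magnetic lines in [2] are moreover hyperbolic, so they survive $C^1$-small perturbations of the field. I know of no proof of these theorems other than the original one.

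### What is new

We obtain both theorems, including hyperbolicity, from a single stronger statement.

**Main Theorem.** *Let $W$ be a wire, and let $L$ be a link disjoint from $W$, each component of which has nonzero linking number with $W$. Let $U$ be an open set meeting $W$, let $k\ge0$, and let $\varepsilon>0$. Then there are*

- *a wire $W^*$, obtained from $W$ by an isotopy supported in $U$, and*
- *a link $L^*$, obtained from $L$ by an isotopy $\varepsilon$-close to the identity in $C^k$,*

*such that every component of $L^*$ is a hyperbolic periodic magnetic line of $W^*$.*

The linking hypothesis cannot be dropped (Section 6). The proof has three steps.

1. For some function $h$ harmonic near $L$, the field $B_W+\nabla h$ has the required orbits.
2. The function $h$ is a limit of potentials of dipoles placed along a short arc of the wire.
3. Coiling that arc adds the field of those dipoles to $B_W$, up to an arbitrarily small error.

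### Credit

Step 1 adapts the ribbon construction that Enciso and Peralta-Salas used for Beltrami fields in [1]. The scheme of building a robust local model and then approximating it also comes from that paper. Step 2 is a variant of the classical duality proof of Runge-type theorems [7, 8]. A related density theorem for surface currents is due to Gerner [4]. Step 3 is Ampère's equivalence between a thin solenoid and a magnet, with the scaling of the "pure area" example of rough path theory [3, Chapter 2].

The new point is that a coil along one suitably flat arc generates every harmonic correction, while remaining a graph over an interval. Its knot type therefore needs no analysis. All three steps are proved in full below.

## 2. Textbook facts

Put $G(x)=1/(4\pi|x|)$, so that $-\Delta G=\delta_0$. Besides the theorems of Stokes and Hahn–Banach, we use the following.

**(F1) Ampère and Gauss.** Off $W$, the field $B_W$ is divergence-free and curl-free, so its components are harmonic. For a knot $L$ disjoint from $W$, we have $\int_L B_W\cdot dx=\operatorname{lk}(W,L)$.

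**(F2) Harmonic functions.** Harmonic functions are real analytic. If a sequence of them converges uniformly on an open set, it converges there in $C^\infty_{\rm loc}$.

**(F3) Cauchy–Kovalevskaya** [5, Chapter 3]. Let $\Sigma\subset\mathbb R^3$ be an embedded analytic surface with unit normal $\nu$, and let $a,b$ be analytic functions on $\Sigma$. Then there is a harmonic function $h$ near $\Sigma$ with $h=a$ and $\partial_\nu h=b$ on $\Sigma$. (The usual statement is local. The local solutions patch together by uniqueness.)

**(F4) Persistence** [10, Chapter 3]. A periodic orbit $L$ of a vector field $X$ is *hyperbolic* if its multipliers, the eigenvalues of its linearized return map, lie off the unit circle. Such an orbit persists under $C^1$-small perturbations of $X$. If $X_j\to X$ in $C^\infty$ near $L$, then for large $j$ the field $X_j$ has a hyperbolic periodic orbit $L_j$, and $L_j\to L$ in $C^\infty$ with suitable parametrizations. This is the implicit function theorem applied to the return map.

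**(F5) Nearby links.** If $L$ is a link and $L_j\to L$ in $C^\infty$, then for large $j$ there are isotopies taking $L$ to $L_j$ which tend to the identity in $C^\infty$. Explicitly, take
$$x\mapsto x+\tau\,\beta(x)\,(L_j-L)(s(x)),\qquad 0\le\tau\le1.$$
Here $s(x)$ is the parameter of the point of $L$ nearest to $x$, and $\beta$ is a fixed cutoff, supported in a tubular neighbourhood of $L$ and equal to $1$ on $L$.

## 3. The local model

**Lemma 1.** *Let $L$ be an analytic knot disjoint from a wire $W$, with $m=\operatorname{lk}(W,L)\neq0$. There is a function $h$, harmonic near $L$, such that $L$ is a hyperbolic periodic orbit of $X=B_W+\nabla h$.*

*Proof.* The tangent directions of $L$ form a null set in the sphere, so some vector $\xi$ is parallel to none of them. Then $N=L'\times\xi/|L'\times\xi|$ is an analytic unit normal field along $L$. For small $\delta$, the ribbon
$$\Sigma=\{L(s)+uN(s):\ s\in\mathbb R/\mathbb Z,\ |u|<\delta\}$$
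is an embedded analytic annulus disjoint from $W$. Since $N\cdot L'=N\cdot N'=0$, its metric is $E\,ds^2+du^2$, where $E=|L'+uN'|^2$.

By (F1), the restriction of the form $B_W\cdot dx$ to $\Sigma$ is closed and has period $m$. It therefore equals $m\,ds+d\varphi$ for a single-valued analytic function $\varphi$. By (F3), there is a harmonic function $h$ near $\Sigma$ with
$$h=-\varphi-\tfrac12u^2,\qquad \partial_\nu h=-B_W\cdot\nu\qquad\text{on }\Sigma .$$
Then $X$ is tangent to $\Sigma$, and $X\cdot dx$ restricts to $m\,ds-u\,du$. So the flow of $X$ on $\Sigma$ is
$$\dot s=m/E,\qquad \dot u=-u .$$

Hence $L=\{u=0\}$ is a periodic orbit, of some period $T>0$. At a point of $L$, the derivative of the time-$T$ map preserves the tangent plane of $\Sigma$ and has eigenvalues $1$ and $e^{-T}$ on that plane. Its determinant is $1$ because $\operatorname{div}X=0$, so its third eigenvalue is $e^{T}$. The multipliers of $L$ are thus $e^{-T}$ and $e^{T}$. ∎

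## 4. Dipoles and coils

### The arc

Let $W$ be a wire. Choose positively oriented Cartesian coordinates centred at a point of $W$, with the first basis vector $\mathbf e_1$ pointing along $W$. Let $I=(-r,r)$, let $D\subset\mathbb R^2$ be the open disc of radius $r$ about $0$, and let $Z=I\times D$. For small $r$, the arc $W\cap Z$ is a graph
$$w(t)=(t,g(t)),\qquad g:I\to D .$$

A *graph move* replaces $g$ by any smooth $\tilde g:I\to D$ that agrees with $g$ outside a compact set $J\subset I$. **Every graph move is realized by an isotopy supported in $Z$.** Indeed, follow for time $1$ the flow of the vector field
$$\beta(x_2,x_3)\,\bigl(0,\ \tilde g(x_1)-g(x_1)\bigr),$$
where $\beta\in C_c^\infty(D)$ equals $1$ on a disc containing $g(J)\cup\tilde g(J)$.

By a graph move, made with a cutoff function near $t=0$, we can arrange that
$$w(t)=\bigl(t,\ e^{-1/t^2},\ e^{-1/t^4}\bigr)\quad\text{for small }t\neq 0,\qquad w(0)=0. \tag{1}$$

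The reason for this choice is that **an analytic function near $0$ which vanishes on the arc (1) vanishes identically near $0$.** To see this, let $q$ be a nonzero convergent power series. Factor out the highest possible power of $x_3$. In the part of the quotient free of $x_3$, do the same with $x_2$, and then likewise with $x_1$. This gives integers $a,b,c\ge0$ and a constant $\alpha\ne0$ with
$$q=x_3^c\Bigl[x_2^b\bigl[x_1^a\bigl(\alpha+O(x_1)\bigr)+O(x_2)\bigr]+O(x_3)\Bigr].$$
Along (1), we have $x_2=o(x_1^a)$ and $x_3=o(x_1^ax_2^b)$ as $t\downarrow0$. Therefore $q=(\alpha+o(1))\,x_1^ax_2^bx_3^c$, which is nonzero for small $t>0$.

### Dipoles on the arc approximate every harmonic function

For $f\in C_c^\infty(I)$, define the dipole potential
$$P_f(x)=\int_I f(t)\,(\partial_1G)(x-w(t))\,dt .$$
It is harmonic off $W$ and depends linearly on $f$.

**Lemma 2.** *Assume (1). Let $K$ be a compact set disjoint from $\overline Z$, with connected complement. Then every function $h$ harmonic near $K$ is a uniform limit on $K$ of functions $P_f$.*

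*Proof.* By the Hahn–Banach and Riesz representation theorems, it suffices to show that a finite signed measure $\mu$ on $K$ which annihilates every $P_f$ also annihilates $h$. The potential
$$V(y)=\int_K G(x-y)\,d\mu(x)$$
is harmonic off $K$ and tends to $0$ at infinity. For every $f$,
$$0=\int_K P_f\,d\mu=-\int_I f(t)\,(\partial_1V)(w(t))\,dt .$$
So $\partial_1V$ vanishes on the arc. It therefore vanishes near $0$, and by analyticity on all of the connected set $\mathbb R^3\setminus K$.

In a half-space $\{y_3>R\}$ missing $K$, the function $V$ is now constant on lines parallel to $\mathbf e_1$, and so is zero by its decay. By analyticity again, $V=0$ on $\mathbb R^3\setminus K$.

After multiplying $h$ by a cutoff equal to $1$ near $K$, we may assume that $h\in C_c^\infty(\mathbb R^3)$. Then $h=-G*\Delta h$, and $\Delta h$ is supported off $K$. Hence
$$\int_K h\,d\mu=-\int V\,\Delta h\,dy=0.\qquad ∎$$

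### A coil produces the dipoles

Given $f\in C_c^\infty(I)$, choose $\chi\in C_c^\infty(I)$ equal to $1$ near the support of $f$, and put
$$v_n(t)=\frac1{\sqrt n}\,\bigl(0,\ \chi(t)\cos nt,\ 2f(t)\sin nt\bigr).$$
For large $n$, replacing $w$ by $w+v_n$ is a graph move. Call the resulting wire $W_{f,n}$.

**Lemma 3.** *As $n\to\infty$, we have $B_{W_{f,n}}\to B_W+\nabla P_f$ uniformly on every compact set $K$ disjoint from $W\cup\overline Z$.*

*Proof.* Fix $x\in K$ and a unit vector $\xi$. The Biot–Savart formula reads
$$\xi\cdot B_W(x)=\int_WF\cdot dy,\qquad F(y)=\xi\times(\nabla G)(x-y),$$
and likewise for $W_{f,n}$. Since $\Delta G=0$ away from the origin,
$$\operatorname{curl}F(y)=(\nabla\partial_\xi G)(x-y).$$
This field and its first derivatives are bounded on $\overline Z$, uniformly in $x$ and $\xi$.

Apply Stokes' theorem to the map $(\rho,t)\mapsto w(t)+\rho v_n(t)$ from $[0,1]\times I$ to $Z$. Since $v_n$ vanishes near the ends of $I$,
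$$\xi\cdot\bigl(B_{W_{f,n}}-B_W\bigr)(x)=\int_I\int_0^1(\operatorname{curl}F)(w+\rho v_n)\cdot\bigl(v_n\times(w'+\rho v_n')\bigr)\,d\rho\,dt. \tag{2}$$
We have $v_n=O(n^{-1/2})$, and direct computation gives
$$v_n\times v_n'=\Bigl(2f+\frac{f'\sin 2nt}{n}\Bigr)\mathbf e_1 .$$
As $\int_0^1\rho\,d\rho=\frac12$, the right side of (2) equals
$$\int_I f(t)\,(\partial_1\partial_\xi G)(x-w(t))\,dt+O(n^{-1/2})=\partial_\xi P_f(x)+O(n^{-1/2}),$$
uniformly in $x$ and $\xi$. ∎

## 5. Proofs of the theorems

**Proof of the Main Theorem.** Choose the cylinder $Z$ of Section 4 with $\overline Z\subset U\setminus L$, and make a graph move so that (1) holds. This does not change the linking numbers with $L$. Next, replace each component of $L$ by a long partial sum of its Fourier series. By (F5), this costs an arbitrarily $C^k$-small isotopy. So we may assume that $W$ satisfies (1) and that $L$ is analytic.

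Apply Lemma 1 to each component of $L$, using disjoint neighbourhoods. We obtain a function $h$, harmonic near $L$, such that every component of $L$ is a hyperbolic periodic orbit of $X=B_W+\nabla h$. Let $K$ be a thin closed tubular neighbourhood of $L$, contained in the domain of $h$ and disjoint from $W\cup\overline Z$. Its complement is connected.

By Lemma 2, there are functions $f_j$ with $P_{f_j}\to h$ uniformly on $K$. By Lemma 3, we can then choose $n_j$ so that the wires $W_j=W_{f_j,n_j}$ satisfy
$$B_{W_j}-B_W-\nabla P_{f_j}\to0\quad\text{uniformly on }K .$$
Applying (F2) to both limits gives $B_{W_j}\to X$ in $C^\infty_{\rm loc}$ on the interior of $K$.

By (F4), for large $j$ the wire $W_j$ has hyperbolic periodic magnetic lines forming a link $L_j$, and $L_j\to L$ in $C^\infty$. By (F5), the link $L_j$ is obtained from $L$ by an isotopy that tends to the identity in $C^k$. Each $W_j$ is obtained from the original wire by graph moves, hence by an isotopy supported in $Z\subset U$. Take $W^*=W_j$ and $L^*=L_j$ with $j$ large. ∎

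**Proof of Theorem A.** Let $L=\tilde\gamma$. Take a small meridian circle of $L$, and tie a small copy of $\gamma$ in it, inside a ball that misses $L$. The result is a wire $W$ isotopic to $\gamma$ with $\operatorname{lk}(W,L)=\pm1$. Apply the Main Theorem. ∎

**Proof of Theorem B.** Let $W=\gamma$ and $L=\gamma+\delta N$, where $N$ is a smooth unit normal field along $\gamma$ and $\delta>0$ is small. Adding a full twist to $N$ changes $\operatorname{lk}(W,L)$ by one, so we can fix $N$ for which this number is nonzero for all small $\delta$.

By (F5), taking $\delta$ small makes $L$ isotopic and arbitrarily $C^k$-close to $\gamma$. Apply the Main Theorem with $U$ a small ball centred on $\gamma$. An isotopy supported in $U$ moves no point by more than the diameter of $U$, so the new wire is arbitrarily $C^0$-close to $\gamma$. ∎

## 6. Remarks

**Sharpness.** If $C$ is a periodic magnetic line of $W^*$, then (F1) gives
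$$\operatorname{lk}(W^*,C)=\pm\int_C|B_{W^*}|\,|dx|\ne0 .$$
When $\overline U$ misses $L$ and $\varepsilon$ is small, the isotopies in the Main Theorem preserve linking numbers. So the conclusion holds for all $U$, $k$ and $\varepsilon$ if and only if every component of $L$ has nonzero linking number with $W$.

**Comparison with the original proof.**

| Task | In [2] | Here |
|---|---|---|
| Find a hyperbolic orbit | Asymptotics, with derivatives, of the Biot–Savart integral over a shrinking torus, then persistence of normally hyperbolic manifolds | The exact equation $\dot u=-u$ on a ribbon, and conservation of volume |
| Pass to a wire | Structure of periodic flows on a torus, equidistribution, and weak convergence of measures | One duality argument and one use of Stokes' theorem |
| Control the wire's knot type | Splicing many loops for Theorem A, and a separate cable construction for Theorem B | The coil is a graph over an interval, for both theorems |

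**Scope.** Lemma 2 is an existence statement, so the proof gives no bound on the number of turns of the coil. As in [2], the wire is deformed. Ulam's question for an arbitrary undeformed wire is not addressed.
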